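\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\F}{\mathscr{F}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Rot}{\mathsf{R}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\END}{\mathscr{E}nd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\gr}{gr}
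\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Non-density of Irregular Connections of Geometric Origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using Fourier transform and middle convolution we show that the Stokes data of any irreducible factor of a twisted Gauss--Manin connection on a curve are fixed by one explicit automorphism of the wild character variety. We deduce that the irregular analogue of the density conjecture of Esnault--Kerz and Budur--Wang fails for every non-scalar irregular class on every affine curve other than $\A^1$ and $\Gm$. If no level of the class has numerator $1$, density holds exactly in the rigid case.
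\end{abstract}

\maketitle

\section{Introduction}

A local system is of geometric origin if it occurs in the cohomology of a family of algebraic varieties. Its differential equation is then solved by period integrals. Esnault and Kerz \cite{EK} and Budur and Wang \cite{BW} conjectured that such local systems are Zariski dense in the character variety. Landesman and Litt \cite{LL} disproved this for very general curves of genus $g$, in ranks $n$ with $1<n<2\sqrt{g+1}$.

For equations with irregular singularities the role of periods is played by integrals
\[\int e^{f}g_1^{\lambda_1}\cdots g_r^{\lambda_r}\,\omega .\]
Let $X$ be a smooth connected affine complex curve and let $\pi:Y\to X$ be a morphism from a smooth quasi-projective variety. For $f\in\OO(Y)$, $g_i\in\OO(Y)^\times$ and $\lambda\in\C^r$ put
\[\E^f=(\OO_Y,d+df),\qquad g^\lambda=\Big(\OO_Y,\,d+\sum\lambda_i\,dg_i/g_i\Big).\]
We call an irreducible connection on $X$ \emph{of geometric origin} if, on a dense open subset, it is a subquotient of a cohomology module of some $\pi_+(\E^f\otimes g^\lambda)$. See \cite{HR} for the relation with integrals. We allow arbitrary complex exponents $\lambda$, which makes our non-density statements stronger.

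By the algorithm of Katz \cite{Ka} and Arinkin \cite{Ar}, every rigid irreducible connection on an open subset of $\PP^1$ is of geometric origin. In general, the connections with given exponential factors are parametrized by a wild character variety \cite{Bo,BY}. One can ask again whether the points of geometric origin are dense. We know of no published answer outside the rigid case.

In this article we show that the answer is almost always negative, with no assumption of generality on the curve and no bound on the rank. Multiplying all exponential factors by $e^{i\psi}$ and letting $\psi$ run from $0$ to $2\pi$ defines an algebraic automorphism $\Rot$ of the wild character variety. We call it the \emph{rotation}. The main step is Theorem \ref{fixed}, which says that \emph{every irreducible connection of geometric origin is a fixed point of $\Rot$}.

Replacing $f$ by $\tau f$ is a classical device, cf.\ \cite[Appendix B]{Sa10}. It shows that $\Rot$ permutes the composition factors of a twisted Gauss--Manin connection, so each factor is a periodic point. This is not a Zariski closed condition, and it is empty when $\Rot$ has finite order. We prove that the period is one. Fixed points of rotations of this kind appear in the work of Cecotti, Neitzke and Vafa \cite{CNV}, and for certain homogeneous irregular classes in that of Fredrickson and Neitzke \cite{FN}. Algebraic isomonodromic deformations of irregular connections of rank two are classified by Diarra and Loray \cite{DL}.

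We need some notation for the statements. Write $X=C-D$ with $C$ smooth and projective. An \emph{irregular class} $\Theta$ of rank $n$ assigns to each $p\in D$ a Galois stable multiset $Q_p$ of $n$ exponential factors
\[q\in\bigcup_{d\ge1} z^{-1/d}\C[z^{-1/d}],\]
where $z$ is a coordinate at $p$. The \emph{levels} at $p$ are the pole orders of the non-zero differences $q-q'$ with $q,q'\in Q_p$. They are the non-zero slopes of $\END(V)$ for a connection $V$ of class $\Theta$. We call $\Theta$ \emph{non-scalar} if it has at least one level.

Let $\irr(\Theta)$ be the sum of these pole orders over all $p$ and all ordered pairs $(q,q')$, counted with multiplicity. Let $\irr'(\Theta)$ be the part of this sum coming from levels whose numerator is not $1$. Finally, let $\cM(\Theta)$ be the wild character variety of irreducible connections of class $\Theta$.

\begin{thm}\label{main}
Let $\Theta$ be a non-scalar irregular class of rank $n$ on $X$ and let $\cM_0$ be an irreducible component of $\cM(\Theta)$. If the connections of geometric origin are Zariski dense in $\cM_0$, then one of the following holds.
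\begin{enumerate}
\item[(a)] $X\cong\A^1$ and $\irr'(\Theta)\le n^2$.
\item[(b)] $X\cong\Gm$, one puncture has no level, and the other has a single level, which has numerator $1$.
\end{enumerate}
If no level of $\Theta$ has numerator $1$, then the connections of geometric origin are Zariski dense in $\cM_0$ if and only if all connections in $\cM_0$ are rigid.
\end{thm}

There is a similar statement when the formal monodromies are fixed as well.

\begin{thm}\label{relative}
Let $\Theta$ be non-scalar, with no level of numerator $1$. Fix formal connections $\widehat V_p$, $p\in D$, of class $\Theta$. Let $\cM_0$ be an irreducible component of the locus in $\cM(\Theta)$ with these formal types. Assume one of the following.
\begin{enumerate}
\item[(i)] $X$ is $\A^1$ or $\Gm$, and some $\widehat V_p$ has an indecomposable direct summand of multiplicity one.
\item[(ii)] All the algebras $\End(\widehat V_p)$ are commutative.
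\end{enumerate}
Then the connections of geometric origin are Zariski dense in $\cM_0$ if and only if $\cM_0$ is a point.
\end{thm}

Theorem \ref{main} does not decide density in case (b), or in case (a) when a level of numerator $1$ is present. These cases contain the Fourier transforms of regular singular connections. We return to this after the proofs.

The plan of the article is the following. Section \ref{stokes} recalls Stokes data and defines the rotation. In Section \ref{conv} we show that a simple module of geometric origin is never isomorphic to its middle convolution with a character of finite order. Section \ref{rescale} deduces the fixed point theorem. In Section \ref{fix} we compute the action of the rotation on the tangent space at a fixed point. The two theorems above are proved in Section \ref{proofs}.

\section{Stokes Data of Connections}\label{stokes}

We refer to \cite[Chapter IV]{Ma} and \cite{Sa13} for the following material. Let $\Ct$ be the real oriented blow-up of $C$ at $D$. Let $\partial_p$ be the boundary circle over $p$, with angular coordinate $\theta=\arg z$. If $q-q'$ has leading term $cz^{-s}$, we write $q<_\theta q'$ when $\Re(ce^{-is\theta})<0$.

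A \emph{Stokes local system} of class $\Theta$ is a local system $\cL$ on $\Ct$ together with subsheaves $\cL_{\le q}$, $q\in Q_p$, on the universal cover of each $\partial_p$. These are required to be compatible with deck transformations. Locally there must be a decomposition $\cL=\bigoplus\cL_q$, with ranks given by the multiplicities in $Q_p$, such that
\[(\cL_{\le q})_\theta=\bigoplus_{q'\le_\theta q}(\cL_{q'})_\theta .\]
By the theorem of Deligne and Malgrange, connections on $X$ are equivalent to Stokes local systems. The graded local system $\gr\cL$ on $\partial_p$ corresponds to the formal type $\widehat V_p$.

Put $\cA=\END(\cL)$. Let $\cA_{\le0}\subset\cA$ be the subsheaf of endomorphisms preserving the filtrations. It equals $\cA$ away from the boundary. The irreducible Stokes local systems of class $\Theta$ form a smooth variety $\cM(\Theta)$ with tangent spaces
\[\mathbb T=H^1(\Ct,\cA_{\le0}).\]
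The loci with fixed formal types are smooth and symplectic, see \cite{Bo,BY}. Their tangent spaces $\mathbb T_0$ are given by the exact sequence
\begin{equation}\label{leaf}
0\to\mathbb T_0\to\mathbb T\to\bigoplus_{p\in D}H^1(\partial_p,\gr_0\cA)\to\C\to0,
\end{equation}
where $\gr_0\cA$ is the sheaf of graded endomorphisms of $\gr\cL$ and the last map is the sum of the traces. In terms of the connection, $\mathbb T_0=H^1(C,j_{!*}\END(V))$. We call $V$ \emph{rigid} if $\mathbb T_0=0$. This forces $C=\PP^1$, and it agrees with the usual notion by \cite{BE}.

Fix a level $s$ at $p$. For $q\in Q_p$ let $q_{>s}$ be the sum of the terms of $q$ of pole order greater than $s$. The Stokes filtration induces a coarser one, indexed by these truncations. We denote its graded local system by
\[\cL^s=\bigoplus_v\cL^s_v,\qquad v\in\{q_{>s}:q\in Q_p\}.\]
The monodromy may permute the summands. If $s$ is the highest level at $p$, then $\cL^s=\cL$. Each $\cL^s_v$ carries a Stokes filtration indexed by the terms $cz^{-s}$ of the factors with truncation $v$. We put
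\[\cA^s=\bigoplus_v\END(\cL^s_v),\qquad \cG_s=\cA^s/\cA^s_{\le0},\qquad I_{p,s}=H^0(\partial_p,\cG_s),\]
where $\cA^s_{\le 0}$ refers to this last filtration.

\begin{lem}\label{levels}
On $\partial_p$ the sheaf $\cA/\cA_{\le0}$ has a canonical filtration with quotients $\cG_s$. We have $H^1(\partial_p,\cG_s)=0$, and $\dim I_{p,s}$ is the contribution of the level $s$ at $p$ to $\irr(\Theta)$.
\end{lem}

\begin{proof}
Filter $\cA$ by the subsheaves of endomorphisms preserving the coarser filtrations. In a local decomposition, the quotient belonging to $s$ is a sum over the pairs $(q,q')$ whose difference has pole order $s$. The summand is the sheaf of homomorphisms $\cL_q\to\cL_{q'}$, restricted to the closed set where $q'\not<_\theta q$. This is $\cG_s$.

Each pair contributes one closed interval per period $2\pi/s$, which gives the Euler characteristic. The space $H^1(\partial_p,\cG_s)$ is dual to the space of global sections of $\cA^s$ that strictly lower the filtration everywhere. Such a section is an endomorphism of a germ of connection whose formal completion is zero. Hence it vanishes.
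\end{proof}

Put $I=H^0(\Ct,\cA/\cA_{\le0})$. It is a successive extension of the $I_{p,s}$. For irreducible $\cL$ we obtain the exact sequence
\begin{equation}\label{seq}
0\to\C\to H^0(X,\cA)\to I\to\mathbb T\to H^1(X,\cA)\to0 .
\end{equation}
In particular, with $\chi$ the topological Euler characteristic of $X$,
\begin{equation}\label{dim}
\dim\mathbb T=1-\chi n^2+\irr(\Theta).
\end{equation}

The classes $\tau\Theta$, $\tau\in\C^*$, form an admissible deformation, because the pole orders of all differences are constant. A Stokes local system on $\Ct\times\R$ of class $e^{i\psi}\Theta$ is defined as above, using the sign of
\begin{equation}\label{order}
\Re\big(ce^{i(\psi-s\theta)}\big).
\end{equation}
Restriction to any slice $\psi=\psi_0$ is an equivalence of categories. The resulting identifications of wild character varieties are algebraic, see \cite{Bo,BY,BDR}. The \emph{rotation}
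\[\Rot:\cM(\Theta)\to\cM(\Theta)\]
is the transport from $\psi=0$ to $\psi=2\pi$. Thus $\cL$ is fixed by $\Rot$ if and only if it extends to a Stokes local system on $\Ct\times\R/2\pi\Z$.

\section{Fourier Transform and Middle Convolution}\label{conv}

Let $S$ be a smooth connected affine curve. We write $\F$ for the Fourier transform from holonomic $D$-modules on $S\times\A^1_t$ to those on $S\times\A^1_\tau$. We write $*$ for convolution in $t$, defined by the ordinary direct image under addition. The following properties are standard, see \cite{KL,Ma}.
\begin{enumerate}
\item[(F1)] $\F$ is an exact equivalence. It commutes with the direct image along $S\to\Spec\C$, and with duality up to $t\mapsto-t$. It turns convolution into tensor product.
\item[(F2)] The derived restriction of $\F(N)$ to $\tau=\tau_0$ is the direct image on $S$ of $N\otimes\E^{\tau_0t}$.
\item[(F3)] The Fourier transform of a regular holonomic module on $\A^1$ has no singularity in $\Gm$.
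\end{enumerate}
Let $j:S\times\Gm\to S\times\A^1_\tau$ be the inclusion. Applying (F3) over the generic point of $S$ shows that, for regular holonomic $N$, the module $j^*\F(N)$ is a flat vector bundle after shrinking $S$.

Fix $m\ge2$ and let $\K$ be the Kummer module $\C[t^{\pm1}]t^{1/m}$. Its Fourier transform is $\C[\tau^{\pm1}]\tau^{-1/m}$. The \emph{middle convolution} of $N$ with $\K$ is
\[\MC(N)=\F^{-1}j_{!*}\big(j^*\F(N)\otimes\tau^{-1/m}\big).\]
If $N$ is simple, then $\MC(N)$ is simple or zero.

\begin{prop}\label{noself}
Let $F:Y\to S\times\A^1$ be a morphism from a smooth quasi-projective variety. Let $N$ be a simple subquotient of a cohomology module of $F_+g^\lambda$, and suppose that its support dominates $S$. Then $\MC(N)\not\cong N$ for every $m\ge2$.
\end{prop}

For rational $\lambda$ the reason is that convolution with $\K$ shifts Hodge data by a non-integral amount, as in the local formulas of Dettweiler and Sabbah \cite{DS}. We will make this precise by iterating the convolution. Complex exponents are reduced to rational ones by the next lemma, whose argument is due to Simpson \cite{Si}, see also \cite{BW}. Write $\mathbf e(\lambda)=(e^{2\pi i\lambda_1},\dots,e^{2\pi i\lambda_r})$.

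\begin{lem}\label{torsion}
Let $\Sigma\subset(\C^*)^r$ be non-empty. Suppose that both $\Sigma$ and $\Lambda=\mathbf e^{-1}(\Sigma)$ are stable under $\Aut(\C/\Qb)$. Then $\Sigma$ contains a point whose Zariski closure over $\Qb$ is a torsion translate of a subtorus.
\end{lem}

\begin{proof}
Call a complex point of an irreducible $\Qb$-variety generic if it lies on no proper $\Qb$-subvariety. Any two generic points are conjugate under $\Aut(\C/\Qb)$.

Choose a point of $\Lambda$ whose closure $Z$ over $\Qb$ has maximal dimension $d$. Let $Z'$ be the closure of $\mathbf e(Z)$ over $\Qb$. It is irreducible. By Baire's theorem, some generic point of $Z$ maps to a generic point of $Z'$. So all generic points of $Z'$ lie in $\Sigma$. Their preimages lie in $\Lambda$, hence in a countable union of varieties of dimension at most $d$. This gives $\dim Z'\le d$.

By the Ax--Lindemann theorem \cite{Ax}, the Zariski closure of $\mathbf e(Z)$ over $\C$ is a translate of a subtorus. It has dimension at least $d$, so it equals $Z'$. If a character $\nu\in\Z^r$ is constant on $Z'$, then $\nu\cdot\lambda$ is a constant $\beta$ on $Z$. Both $\beta$ and $e^{2\pi i\beta}$ are algebraic. The Gelfond--Schneider theorem gives $\beta\in\Q$.
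\end{proof}

\begin{proof}[Proof of Proposition \ref{noself}]
Suppose that $\MC(N)\cong N$ and put $\cV=j^*\F(N)$. Then $\cV$ is simple and $\cV\cong\cV\otimes\tau^{-1/m}$. If $N$ were supported on a curve, the restriction of $\cV$ to a general $\tau$-line would be a non-zero sum of modules $\E^{c\tau}$. This has trivial monodromy and its twist does not. So $N$ has full support.

\textbf{Gradings.} We use Saito's mixed Hodge modules \cite{Sai1,Sai2}. For $P,P'$ in $D^b\MHM$ of a variety, the complex $R\Gamma\,\mathscr{H}om(P,P')$ represents the functor $H\mapsto\Hom(H\boxtimes P,P')$ on complexes of graded polarizable mixed Hodge structures. Its $H^0$ puts a mixed Hodge structure on the space of morphisms between the underlying constructible complexes. By the universal property, composition is a morphism of mixed Hodge structures. So are the maps induced by direct images, inverse images and external products, since these functors commute with $H\boxtimes-$.

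Deligne's splitting $H_\C=\bigoplus I^{k,l}$ of a mixed Hodge structure is functorial and compatible with tensor products. Give $I^{k,l}$ the degree $k$. Then the spaces $\Hom(P_\C,P'_\C)$ are graded, degrees add under composition, and the functors above preserve degrees.

Call the image of an idempotent of degree zero in $\End(P_\C)$ a \emph{Hodge summand}. The preceding statements extend to Hodge summands. If $P$ is a pure Hodge module, then $\End(P_\C)$ is a semisimple algebra, so its grading is given by the adjoint action of a semisimple element. A maximal commutative semisimple subalgebra containing this element has degree zero. Hence every simple constituent of $P_\C$ is isomorphic to a Hodge summand.

\textbf{Rational exponents.} Let $\lambda\in\Q^r$. Then $g^\lambda$ is a summand of the direct image of $\OO$ under a finite \'etale cover. So $N$ is a constituent of a mixed Hodge module, and hence of one of its pure weight quotients. We regard $N$ as a Hodge summand through the Riemann--Hilbert correspondence. We regard $\K$ as a Hodge summand of the direct image of $\Q^H[1]$ under $u\mapsto u^m$, cut out by a character $\zeta\mapsto\zeta^{\pm1}$ of $\mu_m$.

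For $k\ge1$ put $N_k=N*\K^{*k}$. This is a Hodge summand with
\[\F(N_k)=j_*(\cV\otimes\tau^{-k/m}).\]
Thus all $N_k$ are isomorphic and each $\Hom(N_k,N_l)$ is one-dimensional. In particular an isomorphism $N_1\to N_2$ is homogeneous, say of degree $d$. Convolving it with powers of $\K$ gives isomorphisms $N_k\to N_{k+1}$ of degree $d$. Composing these, we see that $\Hom(N_1,N_{m+1})$ has degree $md$.

On the other hand there is an isomorphism $\K\to\K^{*(m+1)}$, unique up to a scalar. Let $e$ be its degree. Convolving it with $N$ gives $e=md$. We compute $e$ on the stalks at $t=1$. The stalk of $\K$ has type $(0,0)$. The stalk of $\K^{*(m+1)}$ is the eigenspace of
\[H^m\big(\{u_0^m+\dots+u_m^m=1\},\C\big)\]
for the character $(\zeta_0\cdots\zeta_m)^{\pm1}$ of $\mu_m^{m+1}$. It is spanned by the class attached to $du_0\wedge\dots\wedge du_m$, or by its complex conjugate. This form has spectral number $(m+1)/m$, so the eigenspace has type $(m-1,1)$ or $(1,m-1)$, see \cite{St}. Hence $e\in\{1,m-1\}$. This is not divisible by $m$, a contradiction.

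\textbf{Complex exponents.} Fix $r$ and $m$. Let $\Lambda\subset\C^r$ be the set of $\lambda$ for which the proposition fails for some choice of $(S,Y,F,g)$. Conjugating all algebraic data by a field automorphism shows that $\Lambda$ is stable under $\Aut(\C)$.

Failure can also be expressed topologically. Choose a dense open $U\subset S\times\A^1$ over which $F$ is a topological fibration, and which is the complement of a finite \'etale divisor over an open subset of $S$. Simple constituents with full support correspond to irreducible subquotients $\mathbb L$ of the higher direct images on $U$ of the local system of $g^\lambda$. The local system of the middle convolution has fibre
\[\operatorname{im}\Big(H^1_c\big(U_x-\{t\},\mathbb L\otimes\K(t-\cdot)\big)\to H^1\big(U_x-\{t\},\mathbb L\otimes\K(t-\cdot)\big)\Big)\]
at $(x,t)$, see \cite[Chapter 2]{Ka}. The proposition fails exactly when this local system is isomorphic to $\mathbb L$ for some $\mathbb L$. The condition depends only on $\xi=\mathbf e(\lambda)$, and it is stable under $\Aut(\C/\Qb)$ acting on the coefficients.

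Suppose that $\Lambda\neq\emptyset$. By Lemma \ref{torsion} there is a counterexample for which $R=\Qb[\xi^{\pm1}]$ is the coordinate ring of a torsion translate of a subtorus. The group $\pi_1(U)$ is finitely generated, and all fibres involved have the homotopy type of finite complexes. So there is a finitely generated $R$-subalgebra $R'\subset\C$ over which $\mathbb L$, its presentation as a subquotient, and the isomorphism are defined.

After inverting an element of $R'$, all cohomology modules, submodules and quotients involved are free, and $R'[\pi_1(U)]$ surjects onto the endomorphisms of a fibre of $\mathbb L$. Every $\Qb$-point of $\Spec R'$ then gives a counterexample. Since $\Spec R'\to\Spec R$ is dominant, one of them lies over a torsion point. This contradicts the rational case.
\end{proof}

\section{Rescaling Connections of Geometric Origin}\label{rescale}

We use three further results. The first is Mochizuki's theorem that the direct image of a semisimple holonomic $D$-module under a morphism of smooth projective varieties has semisimple cohomology modules \cite{Mo}.

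The second is due to Roucairol \cite{Ro}. Let $N$ be regular holonomic on $S\times\A^1$ and let $p\in C-S$. Then the non-zero exponential factors at $p$ of the direct image of $N\otimes\E^t$ are, up to a fixed sign, the polar parts of the unbounded Puiseux branches $t=t(z)$ of the singular locus of $N$. Their multiplicities are given by the characteristic cycle of $N$.

The third is Andr\'e's criterion \cite[\S3.4]{An}. Let $\cW$ be a flat bundle on $S\times\Gm$ and write $\cW_{\tau_0}$ for its restriction to $\tau=\tau_0$. If the Newton polygons of $\cW_{\tau_0}$ and $\END(\cW_{\tau_0})$ at $p$ do not depend on $\tau_0$, then $\cW$ has no turning point on $\{p\}\times\Gm$. In this case the Stokes filtrations of the $\cW_{\tau_0}$ are the slices of a Stokes filtration of the family, see \cite{Mo,Sa13}.

\begin{thm}\label{fixed}
Let $V$ be an irreducible connection of geometric origin on $X$, of class $\Theta$. There are a dense open $S\subset X$ and an algebraic flat bundle $\cW$ on $S\times\Gm$ such that $\cW_1\cong V|_S$ and $\cW_{\tau_0}$ has class $\tau_0\Theta$ for all $\tau_0\in\C^*$. The Stokes local system of $V$ is fixed by $\Rot$.
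\end{thm}

\begin{proof}
Let $V$ be a subquotient of a cohomology module of $\pi_+(\E^f\otimes g^\lambda)$ over $S$, and put $F=(\pi,f)$. We shrink $S$ whenever necessary. For every simple constituent $N$ of the cohomology of $F_+g^\lambda$, the module $j^*\F(N)$ is then a flat bundle. Restriction to $\tau=1$ is exact on flat bundles. So by (F2) we can choose $N$ such that $V$ is a composition factor of $\cV_1$, where $\cV=j^*\F(N)$. The flat bundle $\cV$ is irreducible.

We first show that $\cV_1$ is semisimple. Over the generic point of $S$, the simple module $N\otimes\E^t$ has no regular part at $t=\infty$. Hence, after shrinking $S$, its direct image and its minimal extension to $S\times\PP^1$ agree. Now apply Mochizuki's theorem to its minimal extension to $C\times\PP^1$.

Next let $B$ be the $\C[\tau^{\pm1}]$-algebra of endomorphisms of $\cV$ that are horizontal along $S$. It is the kernel of the relative de Rham differential
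\[\Gamma(\END(\cV))\to\Gamma(\END(\cV)\otimes\Omega^1_S).\]
By (F1), $\END(\cV)$ is the restriction of the Fourier transform of a regular holonomic complex. The same then holds for its direct image on $\Gm$. By (F3), the kernel and cokernel of the above map are free of finite rank over $\C[\tau^{\pm1}]$. Consequently
\[B/(\tau-\tau_0)B=\End(\cV_{\tau_0})\qquad\text{for all }\tau_0\in\C^*.\]

The operator $\nabla_\tau$ acts on $B$ as a derivation, so parallel transport identifies these algebras. They are therefore all semisimple. It follows that the centre of $B$ is finite \'etale over $\C[\tau^{\pm1}]$, and that $B$ is an Azumaya algebra over it. A central idempotent is killed by every derivation, so it is an endomorphism of the irreducible flat bundle $\cV$. Hence the centre is connected, and equals $\C[\tau^{\pm1/m}]$ for some $m\ge1$.

The central element $\tau^{1/m}$ gives an isomorphism of flat bundles $\cV\cong\cV\otimes\tau^{-1/m}$. Since $\F(N)=j_{!*}\cV$, Proposition \ref{noself} forces $m=1$.

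By Tsen's theorem, and since $\C[\tau^{\pm1}]$ is a principal ideal domain, $B$ is now a matrix algebra of some size $k$. Let $e$ be a diagonal matrix unit and put $\cW=e\cV$. Give it the induced connection along $S$ and the operator $e\nabla_\tau e$. These commute, so $\cW$ is flat. We have $\cV_{\tau_0}\cong\cW_{\tau_0}^{\oplus k}$. The connection $\cW_1$ is semisimple with only scalar endomorphisms. So it is irreducible, and hence isomorphic to $V$.

Finally apply Roucairol's theorem to the image of $N$ under $t\mapsto\tau_0t$. It shows that the exponential factors of $\cW_{\tau_0}$ are $\tau_0$ times those of $\cW_1$. By Andr\'e's criterion there are no turning points. At the points of $X-S$ the exponential factors and the monodromy are trivial. Restricting to $|\tau|=1$, we obtain a Stokes local system on $\Ct\times\R/2\pi\Z$ that extends the one of $V$.
\end{proof}

We also record the known source of connections of geometric origin.

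\begin{lem}\label{rigid}
Every rigid irreducible connection is of geometric origin.
\end{lem}

\begin{proof}
By \cite{Ar}, it is obtained from a connection of rank one by twists of rank one, M\"obius transformations and Fourier transforms of minimal extensions. Every connection of rank one on an open subset of $\PP^1$ has the form $\E^f\otimes g^\lambda$. So the first two operations preserve geometric origin.

Suppose that $V$ is generically a subquotient of the cohomology of $\pi_+(\E^f\otimes g^\lambda)$. Then its minimal extension is a subquotient of the cohomology of the direct image on $\A^1$. The Fourier transform of that direct image is again of this form, with the function $f+\tau\pi$ on $Y\times\A^1_\tau$.
\end{proof}

\section{On Fixed Points of the Rotation}\label{fix}

In this section $\cL\in\cM(\Theta)$ is any fixed point of $\Rot$. We extend it to $\Ct\times\R/2\pi\Z$. The monodromy in the direction of $\psi$ is an automorphism $T$ of the underlying local system on $\Ct$. We write $M_p$ for the monodromy along $\partial_p$.

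All the sheaves of Section \ref{stokes} extend as well. By \eqref{order}, the filtration of $\cL^s$ and the sheaf $\cG_s$ are locally constant along the lines $\psi-s\theta=\text{const}$. So the cohomology groups of the slices form local systems on $\R/2\pi\Z$. We denote their monodromy by $\Rot$. On $\mathbb T$, which classifies first order deformations, this is the derivative of the rotation. The sequences \eqref{leaf} and \eqref{seq} are equivariant, and $\Rot$ acts on $H^i(X,\cA)$ through $\Ad(T)$.

\subsection{Local Structure}

\begin{lem}\label{cyclic}
Let $s=a/b$ be a level at $p$, written in lowest terms. The multiset of eigenvalues of $\Rot$ on $I_{p,s}$ is stable under multiplication by $a$-th roots of unity.
\end{lem}

\begin{proof}
Following the lines $\psi-s\theta=\text{const}$ from $\psi=0$ to $\psi=2\pi$ turns $\partial_p$ by the angle $2\pi b/a$. This generates a free action of $\Z/a\Z$. Choose a non-empty invariant finite set of vertices outside of which $\cG_s$ is locally constant. By Lemma \ref{levels} there is an equivariant exact sequence
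\[0\to I_{p,s}\to\bigoplus_{\text{vertices }\theta}(\cG_s)_\theta\to\bigoplus_{\text{arcs }J}H^1_c(J,\cG_s)\to0 .\]
In both sums $\Rot$ permutes the summands in cycles of length $a$. So both have the asserted property, and hence so does $I_{p,s}$.
\end{proof}

If $s=1/b$, the lines close up after one turn of $\psi$. Let $A_s$ be the monodromy of $\cL^s$ along them. For the highest level at $p$ we have $A_s=TM_p^b$. We say that $\cL^s_v$ \emph{branches} if two exponential factors with truncation $v$ have different coefficients of $z^{-s}$. Since $s$ is a level, at least one summand branches.

\begin{lem}\label{single}
Let $s=1/b$ be a level at $p$ and suppose that $\Rot$ is unipotent on $I_{p,s}$. Choose $e\ge1$ such that $A_s^e$ preserves every $\cL^s_v$. Then $A_s^e$ has a single eigenvalue on each summand that branches.
\end{lem}

\begin{proof}
The map $A_s^e$ is an automorphism of the graded and filtered local system $\cL^s$, and $\Rot^e$ acts on $I_{p,s}$ through $\Ad(A_s^e)$. Decompose $\cL^s$ into generalized eigenspaces $\cL^s(\zeta)$. These are again graded Stokes local systems.

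The homomorphisms from $\cL^s(\zeta)$ to $\cL^s(\zeta')$ contribute a summand of $I_{p,s}$ on which $\Rot^e$ has the eigenvalue $\zeta'/\zeta$. By the count in Lemma \ref{levels}, this summand is non-zero as soon as the two eigenspaces contain factors $v+cz^{-s}$ and $v+c'z^{-s}$ with $c\neq c'$.

If $\cL^s_v$ branches and has two eigenvalues, then the pairs $(\zeta,c)$ occurring in it are constant in neither coordinate. So two of them differ in both coordinates. This contradicts unipotence.
\end{proof}

\subsection{Global Structure}

For an automorphism $A$ of a finite-dimensional space with eigenvalues $\zeta_1,\dots,\zeta_k$ put
\[\ph(A)=\sum_i\zeta_i/|\zeta_i| .\]
This is additive in exact sequences, $|\ph(A)|\le k$, and $\ph(\Ad(A))=|\ph(A)|^2$. A cellular cochain complex of $X$ shows that
\[\ph(\Rot\,|\,H^0(X,\cA))-\ph(\Rot\,|\,H^1(X,\cA))=\chi\,|\ph(T)|^2 .\]
With \eqref{seq} this gives the equivariant form of \eqref{dim},
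\begin{equation}\label{trace}
\ph(\Rot\,|\,\mathbb T)=1-\chi\,|\ph(T)|^2+\ph(\Rot\,|\,I).
\end{equation}
By Lemma \ref{cyclic}, levels with numerator at least $2$ contribute zero to the last term. Therefore
\begin{equation}\label{bound}
|\ph(\Rot\,|\,I)|\le\irr(\Theta)-\irr'(\Theta).
\end{equation}

\begin{prop}\label{identity}
Let $\Theta$ be non-scalar and suppose that $\Rot$ is the identity on a component $\cM_0$ of $\cM(\Theta)$. Then \textup{(a)} or \textup{(b)} of Theorem \ref{main} holds.
\end{prop}

\begin{proof}
The rotation acts trivially on $\mathbb T$ at every point of $\cM_0$. If $\chi=1$, then $X\cong\A^1$. Comparing \eqref{dim} and \eqref{trace} and using \eqref{bound}, we find
\[\irr'(\Theta)\le\irr(\Theta)-\Re\ph(\Rot\,|\,I)=n^2-|\ph(T)|^2\le n^2 .\]

Now let $\chi\le0$, and take a very general point $\cL$ of $\cM_0$. The map $\mathbb T\to H^1(X,\cA)$ is surjective everywhere. So the monodromy of $\cL$ is a very general representation of the free group $\pi_1(X)$, of rank $n\ge2$. It is irreducible if $\chi<0$.

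A boundary loop is either part of a free basis or a non-empty product of commutators of distinct basis elements. Since every element of $\mathrm{SL}_n(\C)$ is a commutator, all the powers $M_p^k$, $k\ge1$, have $n$ distinct eigenvalues.

In particular the algebra $H^0(X,\cA)$ is commutative. It contains $T$, so $\Rot$ acts trivially on it. By \eqref{seq}, $\Rot$ is unipotent on $I$. Lemma \ref{cyclic} shows that every level has numerator $1$.

Let $p$ have highest level $1/b_p$. By Lemma \ref{single}, $TM_p^{b_p}$ has a single eigenvalue. It commutes with $M_p$, so
\begin{equation}\label{scalar}
TM_p^{b_p}\ \text{ is a scalar.}
\end{equation}
If $\chi<0$, then $T$ is a scalar by Schur's lemma. Then $M_p^{b_p}$ is a scalar, which is false. Hence $\chi=0$ and $X\cong\Gm$. If both punctures had a level, then \eqref{scalar} and $M_\infty=M_0^{-1}$ would make $M_0^{b_0+b_\infty}$ a scalar. So only one puncture $p$ has a level. Put $b=b_p$.

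Suppose that $p$ has a second level, and let $s=1/k$ be the next one, so that $k>b$. Then $\cL^s$ is the graded local system of the filtration of level $1/b$. That filtration is constant along the lines $\psi-\theta/b=\text{const}$. So by \eqref{scalar} the monodromy of $\cL^s$ along these lines is a scalar. If $M$ is the monodromy of $\cL^s$ along $\partial_p$, it follows that $A_s$ is a scalar multiple of $M^{k-b}$. By Lemma \ref{single}, a positive power of $M$ has a single eigenvalue on a summand $\cL^s_v$ of rank at least two.

We show that this fails for very general $\cL$. The sheaf $\cA_{\le0}$ is locally constant on the half-open annulus $\Ct-\partial_p$, so $\mathbb T=H^1(\partial_p,\cA_{\le0})$. The cokernel of $\cA_{\le0}\to\cA^s$ is a successive extension of the $\cG_{s'}$ with $s'\le s$. It has no $H^1$ by Lemma \ref{levels}. Since $H^2$ vanishes on a circle, the map
\[\mathbb T\to H^1(\partial_p,\cA^s)\]
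is surjective. Its target is the space of first order deformations of the graded local system $\cL^s$. Hence the monodromy of $\cL^s_v$ on its covering circle is very general, and all its positive powers have distinct eigenvalues. This contradiction proves (b).
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{relative}}\label{proofs}

The fixed locus of $\Rot$ is Zariski closed. By Theorem \ref{fixed} it contains all connections of geometric origin. In both theorems, density therefore implies that $\Rot$ is the identity on $\cM_0$.

\textbf{Varying formal monodromy.} The first assertion of Theorem \ref{main} is now Proposition \ref{identity}. Suppose that no level has numerator $1$ and that density holds. Then we are in case (a), and $\irr(\Theta)=\irr'(\Theta)\le n^2$. By \eqref{dim} we get $\dim\mathbb T\le1$ at every point of $\cM_0$. The subspace $\mathbb T_0$ is symplectic, so it is zero. Hence all connections in $\cM_0$ are rigid. The converse is Lemma \ref{rigid}. This proves Theorem \ref{main}.

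\textbf{Fixed formal types.} In Theorem \ref{relative}, a component that is a point is of geometric origin by Lemma \ref{rigid}. Conversely, assume density and take $\cL\in\cM_0$. Then $\Rot$ acts trivially on $\mathbb T_0$.

Put $Z_p=\End(\widehat V_p)=H^0(\partial_p,\gr_0\cA)$. The monodromy of $\gr\cL$ in the direction of $\psi$ is a unit $T_p$ of $Z_p$. The rotation acts on $H^i(\partial_p,\gr_0\cA)$ through $\Ad(T_p)$, with the same eigenvalues for $i=0$ and $i=1$. By \eqref{bound} we have $\ph(\Rot\,|\,I)=0$. So \eqref{leaf} and \eqref{trace} give
\begin{equation}\label{reltrace}
\dim\mathbb T_0=2-\chi\,|\ph(T)|^2-\sum_{p\in D}\ph(\Ad(T_p)\,|\,Z_p).
\end{equation}

Decompose the generalized eigenspaces of $T_p$ into indecomposable formal connections. These have the form $E\otimes J(k)$, where $E$ is irreducible and $J(k)$ is regular with a unipotent Jordan block of size $k$ as monodromy. Let $t_{E,k}$ be the sum of $\zeta/|\zeta|$ over the summands isomorphic to $E\otimes J(k)$, where $\zeta$ is the eigenvalue of $T_p$ on the summand. The space $\Hom(E\otimes J(k),E'\otimes J(l))$ has dimension $\min(k,l)$ if $E\cong E'$, and is zero otherwise. Hence
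\[\ph(\Ad(T_p)\,|\,Z_p)=\sum_E\sum_{k,l}\min(k,l)\,\overline{t_{E,k}}\,t_{E,l}=\sum_E\sum_{i\ge1}\Big|\sum_{k\ge i}t_{E,k}\Big|^2 .\]
This is non-negative, and it vanishes only if all $t_{E,k}$ vanish.

Under (i) we have $\chi\ge0$, and some $t_{E,k}$ has absolute value one. Then \eqref{reltrace} gives $\dim\mathbb T_0<2$. So $\mathbb T_0=0$ and $\cM_0$ is a point.

Under (ii) every indecomposable summand has multiplicity one, so we may assume $\chi<0$. Now $\Ad(T_p)$ is trivial on $Z_p$. By \eqref{leaf} and \eqref{dim},
\[\dim\mathbb T_0=2-\chi n^2+\irr(\Theta)-\sum_{p\in D}\dim Z_p .\]
Comparing with \eqref{reltrace} gives $\irr(\Theta)=\chi\,(n^2-|\ph(T)|^2)\le0$. This is impossible because $\Theta$ is non-scalar. The proof of Theorem \ref{relative} is complete. \qed

\begin{rem}
Case (b) cannot be removed from Proposition \ref{identity}. There $\Rot$ moves the Stokes filtration by a power of the monodromy, which is an automorphism of the local system on $\Gm$. So $\Rot$ is the identity. After a twist and possibly an inversion, the connections in question are regular at $0$ and have exponential factors $cx^{1/b}$ at $\infty$. By the stationary phase formula \cite{Sa08}, $b$ Fourier transforms alternating with $x\mapsto1/x$ make them regular singular. Whether they are of geometric origin is thus a question about Fuchsian equations.

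Theorem \ref{fixed} also gives a test for individual equations. Let $V$ be irreducible of geometric origin. Suppose that it has a single level $a/b$ at $p$, and that its germ at $p$ has only scalar endomorphisms. Transport along the closed lines $\psi-a\theta/b=\text{const}$ shows that $T^aM_p^b$ is an automorphism of this germ, hence a scalar. So $M_p^b$ is central in the monodromy group of $V$.

For example, let $P$ be a polynomial of degree $n\ge2$ and consider the equation
\[P(x\partial_x)\,y=(x+x^{-1})\,y .\]
It is formally irreducible at $0$ and at $\infty$, with the single level $1/n$ at each point. If it is of geometric origin, then $TM_0^n$ and $TM_0^{-n}$ are scalars. So all ratios of its Floquet multipliers are $2n$-th roots of unity.
\end{rem}

\begin{thebibliography}{CNV10}

\bibitem[An07]{An} Y. Andr\'e, \emph{Structure des connexions m\'eromorphes formelles de plusieurs variables et semi-continuit\'e de l'irr\'egularit\'e}, Invent. Math. 170 (2007), 147--198.

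\bibitem[Ar10]{Ar} D. Arinkin, \emph{Rigid irregular connections on $\PP^1$}, Compos. Math. 146 (2010), 1323--1338.

\bibitem[Ax71]{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. 93 (1971), 252--268.

\bibitem[BE04]{BE} S. Bloch and H. Esnault, \emph{Local Fourier transforms and rigidity for $D$-modules}, Asian J. Math. 8 (2004), 587--605.

\bibitem[Bo14]{Bo} P. Boalch, \emph{Geometry and braiding of Stokes data; fission and wild character varieties}, Ann. of Math. 179 (2014), 301--365.

\bibitem[BDR22]{BDR} P. Boalch, J. Dou\c{c}ot and G. Rembado, \emph{Twisted local wild mapping class groups: configuration spaces, fission trees and complex braids}, arXiv:2209.12695.

\bibitem[BY15]{BY} P. Boalch and D. Yamakawa, \emph{Twisted wild character varieties}, arXiv:1512.08091.

\bibitem[BW20]{BW} N. Budur and B. Wang, \emph{Absolute sets and the decomposition theorem}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020), 469--536.

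\bibitem[CNV10]{CNV} S. Cecotti, A. Neitzke and C. Vafa, \emph{R-twisting and 4d/2d correspondences}, arXiv:1006.3435.

\bibitem[DS13]{DS} M. Dettweiler and C. Sabbah, \emph{Hodge theory of the middle convolution}, Publ. Res. Inst. Math. Sci. 49 (2013), 761--800.

\bibitem[DL18]{DL} K. Diarra and F. Loray, \emph{Classification of algebraic solutions of irregular Garnier systems}, arXiv:1808.09190.

\bibitem[EK23]{EK} H. Esnault and M. Kerz, \emph{Local systems with quasi-unipotent monodromy at infinity are dense}, Israel J. Math. 257 (2023), 251--262.

\bibitem[FN17]{FN} L. Fredrickson and A. Neitzke, \emph{From $S^1$-fixed points to $\mathcal W$-algebra representations}, arXiv:1709.06142.

\bibitem[HR08]{HR} M. Hien and C. Roucairol, \emph{Integral representations for solutions of exponential Gauss--Manin systems}, Bull. Soc. Math. France 136 (2008), 505--532.

\bibitem[Ka96]{Ka} N. M. Katz, \emph{Rigid local systems}, Ann. of Math. Stud. 139, Princeton University Press, 1996.

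\bibitem[KL85]{KL} N. M. Katz and G. Laumon, \emph{Transformation de Fourier et majoration de sommes exponentielles}, Publ. Math. IH\'ES 62 (1985).

\bibitem[LL24]{LL} A. Landesman and D. Litt, \emph{Geometric local systems on very general curves and isomonodromy}, J. Amer. Math. Soc. 37 (2024), 683--729.

\bibitem[Ma91]{Ma} B. Malgrange, \emph{\'Equations diff\'erentielles \`a coefficients polynomiaux}, Progr. Math. 96, Birkh\"auser, 1991.

\bibitem[Mo11]{Mo} T. Mochizuki, \emph{Wild harmonic bundles and wild pure twistor $D$-modules}, Ast\'erisque 340 (2011).

\bibitem[Ro07]{Ro} C. Roucairol, \emph{Formal structure of direct image of holonomic $D$-modules of exponential type}, Manuscripta Math. 124 (2007), 299--318.

\bibitem[Sa08]{Sa08} C. Sabbah, \emph{An explicit stationary phase formula for the local formal Fourier--Laplace transform}, in: Singularities I, Contemp. Math. 474 (2008), 309--330.

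\bibitem[Sa10]{Sa10} C. Sabbah, \emph{Fourier--Laplace transform of a variation of polarized complex Hodge structure, II}, arXiv:0804.4328.

\bibitem[Sa13]{Sa13} C. Sabbah, \emph{Introduction to Stokes structures}, Lecture Notes in Math. 2060, Springer, 2013.

\bibitem[Sai90a]{Sai1} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990), 221--333.

\bibitem[Sai90b]{Sai2} M. Saito, \emph{Extension of mixed Hodge modules}, Compositio Math. 74 (1990), 209--234.

\bibitem[Si93]{Si} C. Simpson, \emph{Subspaces of moduli spaces of rank one local systems}, Ann. Sci. \'Ec. Norm. Sup\'er. 26 (1993), 361--401.

\bibitem[St77]{St} J. Steenbrink, \emph{Intersection form for quasi-homogeneous singularities}, Compositio Math. 34 (1977), 211--223.

\end{thebibliography}

\end{document}
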